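\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\tG}{\widetilde{G}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\wond}{\overline{G_{ad}}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Equivariant $K$-theory of regular compactifications]
{Equivariant $K$-theory of regular compactifications:
a correction and a short proof}
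\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a regular compactification of a connected complex reductive
group $G$ with factorial cover $\tG$. A theorem of Uma states that
$K_{\tG\times\tG}(X)$ is free, with an explicit basis, over
$K_{\tT}(\overline{T}^{+})\otimes R(\tG)$. We show that this is false in
general. We prove a corrected decomposition for every $X$ by a short
induction on orbits, and deduce Uma's formula in exactly the cases where
it holds. We also correct the resulting description of the ordinary
$K$-ring.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected reductive group over $\mathbb{C}$, with a
Borel subgroup $B$, a maximal torus $T\subset B$ of dimension $l$, Weyl
group $W$ and simple roots $\Delta$. We fix a central isogeny
$\pi:\tG=\tC\times G^{ss}\to G$, with $\tC$ a torus and $G^{ss}$
semisimple and simply connected. We put $\tT=\pi^{-1}(T)$ and
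$\Gamma=\tG\times\tG$.

Let $X$ be a regular compactification of $G$ in the sense of \cite{bdp},
that is, a smooth complete toroidal $G\times G$-embedding. The basic
example is the wonderful compactification $\wond$ of the adjoint group.
The closure $\overline{T}$ of $T$ in $X$ is a smooth toric variety. Its
cones in the dominant chamber form a fan $\cf_+$ subdividing that chamber,
and they define an open subset $Y=\overline{T}^{+}$ of $\overline{T}$. We
write
\[
A=K_{\tT}(Y).
\]

The main theorem of Uma's paper \cite[Theorem 2.2]{u2} asserts that, for
projective $X$,
\begin{equation}\label{claimed}
K_\Gamma(X)=\bigoplus_{I\subseteq\Delta}\lambda_I A\otimes R(\tT)_I,
\qquad \lambda_I=\prod_{\alpha\in I}(1-e^{\alpha}),
\end{equation}
inside $A\otimes R(\tT)$, so that $K_\Gamma(X)$ is free of rank $|W|$ over
$A\otimes R(\tG)$. The modules $R(\tT)_I$ are recalled in \S\ref{prelim}.
The same formula is stated for topological $K$-theory in
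\cite[Theorem 1.1]{tu}.

\emph{This theorem cannot be proved at its stated strength, because it is
false.} Both the formula and the freeness fail for the blow-up of the closed
orbit in the wonderful compactification of $PGL_3$
(Example \ref{blowup}). Our aim is a short proof of the correct statement,
which holds for every $X$, projective or not (Theorem \ref{main}):
\begin{equation}\label{correct}
K_\Gamma(X)=\bigoplus_{I\subseteq\Delta}\fJ_I\otimes R(\tT)_I .
\end{equation}
Here $\fJ_I\subseteq A$ is the ideal generated by the classes of those
$T$-orbit closures whose cones lie in none of the walls $\alpha^\perp$,
$\alpha\in I$. We deduce (Theorem \ref{criterion}) that \eqref{claimed}
holds if and only if
\begin{equation}\label{S}
\sum_{\rho}\langle\alpha,n_\rho\rangle=1\quad\text{for every }\alpha\in\Delta,
\end{equation}
where $n_\rho$ runs over the primitive generators of the rays of $\cf_+$.
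For semisimple $G$ this means that $X=\wond$. Freeness over the smaller
ring $R(\tT)\otimes R(\tG)$ does hold for all projective $X$, and
Theorem \ref{basis} gives an explicit basis.

The proof of \eqref{correct} restricts classes from $X$ to $Y$ and adds one
orbit at a time. Its inputs are the orbit structure of $X$, the formal
properties of equivariant $K$-theory, and Steinberg's basis of $R(\tT)$.
The route of \cite{u1,u2} also needs the localization theorem of Vezzosi
and Vistoli, the classification of invariant curves, cell decompositions,
descent from a maximal torus, the Auslander--Buchsbaum formula and the
description of the Picard group of a spherical variety. We use none of
these, and we assume no result of \cite{u1} or \cite{u2}.

The closest earlier result is \cite[Theorem 2.10]{u1}, a decomposition of
$K_{G\times G}(X)$ indexed by cones, obtained for projective $X$ by
localization. Proposition \ref{key} is in substance its analogue for
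$\Gamma$, with a different proof. Adding orbits whose Euler classes are not
zero divisors is a method that goes back to Atiyah and Bott \cite{ab}. It was
applied to the cohomology of regular embeddings in \cite{bdp}, and to the
$K$-theory of torus actions in \cite{vv}. Restriction to the torus closure
appears in \cite{lp,br}. For $X=\wond$, formula \eqref{claimed} is
\cite[Theorem 3.3]{u1}, and its analogue in rational cohomology is due to
Strickland \cite{str}.

Section 3 treats the ordinary $K$-ring. The description in
\cite[Theorem 3.1]{u2} fails whenever $G$ is not a torus
(Proposition \ref{notpic}), for a reason independent of the one above.
Theorem \ref{ordinary} replaces it. In \S\ref{relation} we compare $X$ with
$\wond$. Section 4 is an appendix on the Steinberg basis. References to
\cite{u2} are to its arXiv text.

\subsection{Preliminaries on $K$-theory}\label{prelim}

For a linear algebraic group $H$ and a smooth $H$-variety $Z$, let $K_H(Z)$
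be the Grothendieck ring of equivariant vector bundles, or equivalently of
equivariant coherent sheaves. We use the following standard facts
(\cite{th}, \cite[Chapter 5]{cg}).
\begin{enumerate}
\item[(K1)] Taking the fibre at the base point gives $K_H(H/H')=R(H')$, and
$R(H')$ is the representation ring of a Levi subgroup of $H'$. If $V$ is an
$H$-module, the pull-back $R(H)\to K_H(V)$ is an isomorphism.
\item[(K2)] If a torus $S$ acts trivially on $Z$, then
$K_{H\times S}(Z)=K_H(Z)\otimes R(S)$.
\item[(K3)] Let $i:Z'\to Z$ be a smooth closed $H$-stable subvariety with
normal bundle $N$. Then
\[
K_H(Z')\xrightarrow{\,i_*\,}K_H(Z)\longrightarrow K_H(Z\setminus Z')
\longrightarrow 0
\]
is exact, and $i^*i_*$ is multiplication by
$\sum_k(-1)^k[\bigwedge^kN^*]$. The map $i_*$ commutes with restriction to
a subgroup, and with restriction to a smooth stable subvariety transversal
to $Z'$.
\end{enumerate}

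For $I\subseteq\Delta$, let $W_I$ be the corresponding parabolic subgroup of
$W$, and let $C^I$ be the set of $v\in W$ with
$\{\alpha\in\Delta:v\alpha<0\}=I$. With $\omega_\alpha$ the fundamental
weights of $G^{ss}$, put
\[
\omega_v=\sum_{\alpha\in\Delta,\ v^{-1}\alpha<0}\omega_\alpha,
\qquad \mu_v=v^{-1}\omega_v .
\]
Steinberg \cite[Theorem 2.2]{st} proved that the $e^{\mu_v}$, $v\in W$, form
a basis of $R(\tT)$ over $R(\tG)=R(\tT)^W$. Following \cite{u1}, set
\[
f_v=\sum_{\mu\in W_{\Delta\setminus I}\,\mu_v}e^{\mu}\quad(v\in C^I),
\qquad R(\tT)_I=\sum_{v\in C^I}R(\tG)f_v .
\]
The next lemma is \cite[Lemma 1.10]{u1}. We prove it in the appendix.

\begin{lemma}\label{steinberg}
The $f_v$ form a basis of $R(\tT)$ over $R(\tG)$, and
$R(\tT)^{W_{\Delta\setminus I}}=\bigoplus_{J\subseteq I}R(\tT)_J$ for every
$I\subseteq\Delta$.
\end{lemma}

In particular, for $v\in C^I$ and $v'\in C^{I'}$ there are unique
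$c^w_{v,v'}\in R(\tG)$ with
\begin{equation}\label{constants}
f_vf_{v'}=\sum_{J\subseteq I\cup I'}\ \sum_{w\in C^J}c^w_{v,v'}f_w .
\end{equation}

\section{Equivariant $K$-theory of regular compactifications}

For a cone $\tau\in\cf_+$, let $z_\tau\in Y$ be its distinguished point and
$T_\tau\subseteq T$ the stabilizer of $z_\tau$. Let $L_\tau$ be the
centralizer of $T_\tau$ in $G$. Put
\[
\tT_\tau=\pi^{-1}(T_\tau),\qquad
I(\tau)=\{\alpha\in\Delta:\tau\not\subseteq\alpha^\perp\},\qquad
W_\tau=W_{\Delta\setminus I(\tau)} .
\]
Since $\tau$ is dominant, $W_\tau$ is the Weyl group of $L_\tau$. We need
two facts about the geometry of $X$ (\cite[Propositions A1 and A2]{br}; see
also \cite[\S6.2]{bk}).
\begin{enumerate}
\item[(G1)] The $G\times G$-orbits in $X$ are the sets
$\co_\tau=(G\times G)z_\tau$, $\tau\in\cf_+$. The orbit $\co_\tau$ meets $Y$
transversally, in $Tz_\tau$, and its closure is
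$\bigcup_{\tau'\supseteq\tau}\co_{\tau'}$.
\item[(G2)] The group $(T_\tau\times1)\diag(L_\tau)$ is a Levi subgroup of
the stabilizer of $z_\tau$ in $G\times G$.
\end{enumerate}

Write the elements of $\tT\times\tT$ as $(ut,t)$. The diagonal acts trivially
on $Y$, so by (K2) restriction to $Y$ is a ring homomorphism
\[
\res:K_\Gamma(X)\longrightarrow K_{\tT\times\tT}(Y)=A\otimes R(\tT),
\]
where the two factors correspond to $u$ and $t$. Followed by restriction to
the fixed points of $Y$, this is the map used in \cite{u2}.

The inverse image in $\Gamma$ of the group in (G2) is
$\{(ug,g):u\in\tT_\tau,\ g\in\pi^{-1}(L_\tau)\}$. It is isomorphic to the
direct product $\tT_\tau\times\pi^{-1}(L_\tau)$. So by (K1), restriction from
$\co_\tau$ to $Tz_\tau$ is the inclusion
\begin{equation}\label{orbit}
K_\Gamma(\co_\tau)=R(\tT_\tau)\otimes R(\tT)^{W_\tau}\ \subseteq\
R(\tT_\tau)\otimes R(\tT)=K_{\tT\times\tT}(Tz_\tau).
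\end{equation}
We denote the restriction of a class $a$ to $z_\tau$ by $a|_\tau$.

A subfan $\Sigma\subseteq\cf_+$, possibly empty, defines open sets
$X_\Sigma=\bigcup_{\tau\in\Sigma}\co_\tau$ and $Y_\Sigma=X_\Sigma\cap Y$. If
$\tau$ is maximal in $\Sigma$, the inclusions $i:\co_\tau\to X_\Sigma$ and
$j:Tz_\tau\to Y_\Sigma$ are closed, and (K3) gives
\begin{equation}\label{euler}
(j_*g)|_\tau=e_\tau g,\qquad e_\tau=\prod_\chi(1-e^{-\chi})\in R(\tT_\tau).
\end{equation}
The product is over the weights of the normal space of $Tz_\tau$ in $Y$.
They form a basis of $X^*(T_\tau)$, so each has infinite order in
$X^*(\tT_\tau)$. A finitely supported function invariant under a translation
of infinite order is zero. Hence \emph{$e_\tau$ is not a zero divisor} in
$R(\tT_\tau)$, nor in $R(\tT_\tau)\otimes R(\tT)$.

\begin{proposition}\label{key}
The map $\res$ is injective. Its image consists of the
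$\xi\in A\otimes R(\tT)$ such that
\begin{equation}\label{cond}
\xi|_\tau\in R(\tT_\tau)\otimes R(\tT)^{W_\tau}\quad\text{for every cone }\tau .
\end{equation}
\end{proposition}

\begin{proof}
We prove this for each pair $(X_\Sigma,Y_\Sigma)$ by induction on
$|\Sigma|$. The empty case is trivial, and \eqref{cond} is necessary by
\eqref{orbit}. Let $\tau$ be maximal in $\Sigma$, and put
$\Sigma'=\Sigma\setminus\{\tau\}$. By (G1) and (K3) there is a commutative
diagram with exact rows
\[
\begin{CD}
K_\Gamma(\co_\tau) @>{i_*}>> K_\Gamma(X_\Sigma) @>>> K_\Gamma(X_{\Sigma'}) @>>> 0\\
@VVV @VVV @VVV\\
K_{\tT\times\tT}(Tz_\tau) @>{j_*}>> K_{\tT\times\tT}(Y_\Sigma) @>>>
K_{\tT\times\tT}(Y_{\Sigma'}) @>>> 0 .
\end{CD}
\]
The left vertical map is injective by \eqref{orbit}, the right one by
induction, and $j_*$ by \eqref{euler}. So the middle one is injective.

Let $\xi\in K_{\tT\times\tT}(Y_\Sigma)$ satisfy \eqref{cond}. By induction
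and the exactness of the top row, we can subtract a class coming from
$X_\Sigma$ and assume that $\xi$ vanishes on $Y_{\Sigma'}$. Then $\xi=j_*g$,
and $e_\tau g=\xi|_\tau$ is $W_\tau$-invariant. The group $W_\tau$ acts only
on the second factor, so $e_\tau(wg-g)=0$ for $w\in W_\tau$. Thus $g$ is
invariant. By \eqref{orbit} it lies in $K_\Gamma(\co_\tau)$, and
$\xi=\res(i_*g)$.
\end{proof}

From now on we regard $K_\Gamma(X)$ as a subring of $A\otimes R(\tT)$. Let
$x_\tau\in A$ be the class of the structure sheaf of the closure of $Tz_\tau$
in $Y$. It is the product of the $x_\rho$ over the rays $\rho$ of $\tau$, and
$x_\tau|_{\tau'}=0$ unless $\tau\subseteq\tau'$. Recall that $\fJ_I$ is the
ideal generated by the $x_\tau$ with $I\subseteq I(\tau)$.

\begin{lemma}\label{toric}
For a subfan $\Sigma$, the ideal
$\{a\in A:a|_\tau=0\text{ for all }\tau\in\Sigma\}$ is spanned over $R(\tT)$
by the $x_\tau$ with $\tau\notin\Sigma$. In particular,
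\begin{equation}\label{ideal}
\fJ_I=\{a\in A: a|_\tau=0\text{ whenever }I\not\subseteq I(\tau)\}.
\end{equation}
\end{lemma}

\begin{proof}
These $x_\tau$ lie in the ideal. Conversely, let $a$ lie in it. Build $\cf_+$
through subfans by adding one cone at a time, those of $\Sigma$ first.
Suppose that $a$ vanishes on the open set built so far, and let $\tau$ be the
next cone. On the enlarged open set $a=j_*g$ with $g\in R(\tT_\tau)$. If
$\tau\in\Sigma$, then $g=0$ by \eqref{euler}. Otherwise lift $g$ to
$\tilde g\in R(\tT)$ and replace $a$ by $a-\tilde gx_\tau$. In both cases $a$
now vanishes on the enlarged set, so the process ends with $a=0$.
\end{proof}

\begin{theorem}\label{main}
For every regular compactification $X$ of $G$,
\[
K_\Gamma(X)=\bigoplus_{I\subseteq\Delta}\fJ_I\otimes R(\tT)_I .
\]
The summand for $I=\emptyset$ is the subring $A\otimes R(\tG)$, and every
summand is a module over it. For $v\in C^I$, $v'\in C^{I'}$, $a\in\fJ_I$ and
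$a'\in\fJ_{I'}$ we have $aa'\in\fJ_{I\cup I'}$ and
\begin{equation}\label{mult}
(a\otimes f_v)(a'\otimes f_{v'})=
\sum_{J\subseteq I\cup I'}\ \sum_{w\in C^J}aa'\otimes c^w_{v,v'}f_w .
\end{equation}
The $\Gamma$-linearized line bundles generate the subring
$A\otimes R(\tC)$, which is $A\otimes1$ when $G$ is semisimple.
\end{theorem}

\begin{proof}
Write $\xi\in A\otimes R(\tT)$ as $\sum_I\xi_I$ with
$\xi_I\in A\otimes R(\tT)_I$. By Lemma \ref{steinberg}, condition
\eqref{cond} says that $\xi_I|_\tau=0$ whenever $I\not\subseteq I(\tau)$.
Since $R(\tT)_I$ is a free abelian group, \eqref{ideal} shows that this means
$\xi_I\in\fJ_I\otimes R(\tT)_I$. This proves the decomposition. The
statements on products follow from \eqref{ideal} and \eqref{constants}.

Let $\mathcal L$ be a $\Gamma$-linearized line bundle. The diagonal torus
acts on $\mathcal L|_Y$ by a single character. This character extends to
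$\tG$, because $\diag(\tG)$ fixes $1\in Y$. So
$[\mathcal L]\in A\otimes R(\tC)$. Conversely, by Lemma \ref{toric} with
$\Sigma=\emptyset$, the ring $A\otimes R(\tC)$ is generated by characters and
the $1-x_\rho$. These are classes of $\tT\times\tT$-linearized line bundles
on $Y$. Each such class equals $\res(\xi)$ for some $\xi$, by the
decomposition. Taking determinants, it also equals $\res(\det\xi)$.
\end{proof}

This completes the proof of \eqref{correct}. We now compare it with
\eqref{claimed}. For a maximal cone $\sigma$, let $(\chi_{\sigma,\rho})$ be
the basis of $X^*(T)$ dual to $(n_\rho)_{\rho\subseteq\sigma}$. Then
$x_\rho|_\sigma=1-e^{-\chi_{\sigma,\rho}}$ for $\rho\subseteq\sigma$. The
affine chart of $\sigma$ is a $\tT$-module, so by (K1) the class $a|_\tau$ is
the restriction of $a|_\sigma$ to $\tT_\tau$ whenever $\tau\subseteq\sigma$.
Lemma \ref{toric} with $\Sigma=\cf_+$ therefore gives an embedding
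\begin{equation}\label{fixed}
A\hookrightarrow\prod_{\sigma\text{ maximal}}R(\tT).
\end{equation}

Put $b_v=\lambda_I\otimes f_v$ for $v\in C^I$. By \eqref{ideal} we have
$\lambda_I\in\fJ_I$, so $b_v\in K_\Gamma(X)$. By \eqref{fixed} the $b_v$ are
linearly independent over $A\otimes R(\tG)$. For these elements
\eqref{mult} is the rule of \cite[Theorem 2.4]{u2}:
\[
b_vb_{v'}=\sum_{J\subseteq I\cup I'}\ \sum_{w\in C^J}
\bigl(\lambda_{I\cap I'}\lambda_{(I\cup I')\setminus J}\otimes
c^w_{v,v'}\bigr)\,b_w .
\]
So the right side of \eqref{claimed} is always a subring of $K_\Gamma(X)$.

\begin{theorem}\label{criterion}
\textup{(a)} $K_\Gamma(X)$ is free over $A\otimes R(\tG)$ if and only if, for
each $\alpha\in\Delta$, exactly one ray of $\cf_+$ lies outside
$\alpha^\perp$.

\textup{(b)} Formula \eqref{claimed} holds, that is, the $b_v$ form a basis,
if and only if \eqref{S} holds.
\end{theorem}

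\begin{proof}
Suppose that for each $\alpha$ there is only one ray $\rho_\alpha$ outside
$\alpha^\perp$, and put $d_\alpha=\langle\alpha,n_{\rho_\alpha}\rangle$.
Every maximal cone $\sigma$ contains $\rho_\alpha$, and
$\alpha=d_\alpha\chi_{\sigma,\rho_\alpha}$. Hence the $\rho_\alpha$ are
distinct, and $x_{\rho_\alpha}=1-e^{-\alpha/d_\alpha}$ by \eqref{fixed}.
Therefore
\[
\fJ_I=\prod_{\alpha\in I}(1-e^{-\alpha/d_\alpha})\,A\simeq A,
\]
and $K_\Gamma(X)$ is free. If every $d_\alpha$ is $1$, then
$\fJ_I=\lambda_IA$. If $d_\alpha>1$, then $1-e^\alpha$ does not divide
$1-e^{-\alpha/d_\alpha}$ in $R(\tT)$, so
$\fJ_{\{\alpha\}}\neq(1-e^\alpha)A$. Both parts now follow once we prove the
``only if'' in (a).

Suppose that $K_\Gamma(X)$ is free. Its summand
$\fJ_{\{\alpha\}}\otimes R(\tG)f_{s_\alpha}$ is projective. Base change along
the augmentation $R(\tG)\to\bz$ shows that $\fJ_{\{\alpha\}}$ is a projective
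ideal of $A$, hence locally principal. So is its image under the surjection
$A\to R(\tT)$, $a\mapsto a|_\sigma$, for $\sigma$ maximal. Let $k\geq1$ be
the number of rays $\rho$ of $\sigma$ outside $\alpha^\perp$. The image is
generated by the corresponding elements $1-e^{-\chi_{\sigma,\rho}}$, so it
defines a subgroup of codimension $k$ in $\tT$. Thus $k=1$.

A facet shared by two maximal cones does not lie in $\alpha^\perp$, so the
two cones have the same ray outside $\alpha^\perp$. The chamber is convex,
so any two maximal cones are joined by a chain of such pairs. Hence only one
ray of $\cf_+$ lies outside $\alpha^\perp$.
\end{proof}

For semisimple $G$, condition \eqref{S} says that the $n_\rho$ are exactly
the fundamental coweights. Equivalently, $G$ is adjoint and $X=\wond$.

\begin{example}\label{blowup}
Let $G=PGL_3$, and let $X$ be the blow-up of the closed orbit
$G/B^-\times G/B$ of $\wond$, with exceptional divisor $E$. This is a
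projective regular compactification. Its rays are generated by
$\omega_1^\vee$, $\omega_1^\vee+\omega_2^\vee$ and $\omega_2^\vee$. Two of
them lie outside each wall, so $K_\Gamma(X)$ is not free over
$A\otimes R(\tG)$.

The failure of \eqref{claimed} can also be checked without our results. The
set $C^\Delta$ consists of the longest element $w_0$, and $f_{w_0}$ is a
character. Take the homogeneous line bundle on $G/B^-\times G/B$ whose fibre
at the base point is $1\otimes f_{w_0}$. Pull it back to $E$ and push it
forward to $X$, obtaining a class $\xi$. For the cone $\sigma$ spanned by
$\omega_1^\vee$ and $\omega_1^\vee+\omega_2^\vee$, the dual basis is
$\alpha_1-\alpha_2$, $\alpha_2$. So the normal weight of $E$ at $z_\sigma$ is
$\alpha_2$, and
\[
\xi|_\sigma=(1-e^{-\alpha_2})\otimes f_{w_0}.
\]
Formula \eqref{claimed} would make $1-e^{-\alpha_2}$ divisible by
$(1-e^{\alpha_1})(1-e^{\alpha_2})$ in $R(\tT)$, which it is not.

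The step of \cite{u2} that fails here is its Lemma 2.3. That proof uses the
congruence attached to $\alpha$ at every maximal cone, although it is imposed
only at cones with a facet in $\alpha^\perp$.
\end{example}

The following freeness statement holds without any condition on the walls.
Its proof is the usual shelling argument for toric varieties, as in
\cite[\S5.2]{f}. For each $I$, choose $\nu_I\in X_*(T)\otimes\mathbb R$ on
which no $\chi_{\sigma,\rho}$ vanishes, with
$\{\alpha\in\Delta:\langle\alpha,\nu_I\rangle<0\}=I$. For a maximal cone
$\sigma$, let $\sigma^I$ be the face spanned by the rays $\rho$ with
$\langle\chi_{\sigma,\rho},\nu_I\rangle<0$.

\begin{theorem}\label{basis}
If $X$ is projective, the elements $x_{\sigma^I}\otimes f_v$, for $\sigma$
maximal, $I\subseteq\Delta$ and $v\in C^I$, form a basis of $K_\Gamma(X)$
over $R(\tT)\otimes R(\tG)$.
\end{theorem}

\begin{proof}
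We show that the $x_{\sigma^I}$ form an $R(\tT)$-basis of $\fJ_I$. A root
$\alpha\in I$ is negative on $\nu_I$, and
$\alpha=\sum_\rho\langle\alpha,n_\rho\rangle\chi_{\sigma,\rho}$ has
nonnegative coefficients. So $\alpha\in I(\sigma^I)$, and
$x_{\sigma^I}\in\fJ_I$.

An ample divisor on $\overline T$ gives distinct characters $m_\sigma$ with
$m_\sigma\geq m_{\sigma'}$ on $\sigma$ for all maximal cones
$\sigma,\sigma'$. Order these cones so that $\langle m_\sigma,\nu_I\rangle$
is weakly decreasing. If $\sigma^I\subseteq\sigma'\neq\sigma$, then
$m_\sigma-m_{\sigma'}$ is a nonzero nonnegative combination of the
$\chi_{\sigma,\rho}$ with $\rho\not\subseteq\sigma^I$, so $\sigma'$ comes
after $\sigma$. Thus $x_{\sigma^I}$ vanishes at all cones before $\sigma$. It
does not vanish at $\sigma$, which proves independence.

Now let $a\in\fJ_I$ vanish at all cones before $\sigma$. Let $\rho$ be a ray
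of $\sigma^I$, and let $\tau$ be the facet of $\sigma$ opposite to $\rho$. If
$\tau$ lies in a wall $\alpha^\perp$, then $\alpha$ is a positive multiple of
$\chi_{\sigma,\rho}$, so $\alpha\in I$. Otherwise $\tau$ lies in another
maximal cone $\sigma'$. Then $m_\sigma-m_{\sigma'}$ is a positive multiple of
$\chi_{\sigma,\rho}$, so $\sigma'$ comes before $\sigma$. In both cases
$a|_\tau=0$, that is, $1-e^{-\chi_{\sigma,\rho}}$ divides $a|_\sigma$. These
divisors are pairwise coprime in the factorial ring $R(\tT)$, so their product
$x_{\sigma^I}|_\sigma$ divides $a|_\sigma$. Subtracting a multiple of
$x_{\sigma^I}$ makes $a$ vanish at $\sigma$ too. By \eqref{fixed}, repeating
this ends with $a=0$.
\end{proof}

\section{Ordinary $K$-ring of the regular compactification}

In this section $X$ is projective. We use Merkurjev's theorem \cite{mer}: if
$H$ is the product of a torus and a simply connected semisimple group, and
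$Z$ is a smooth quasi-projective $H$-variety, then
$K(Z)=\bz\otimes_{R(H)}K_H(Z)$. For example,
$K(G/B)=\bz\otimes_{R(\tG)}R(\tT)$. Write $\bar g$ for the image of
$g\in R(\tT)$ in $K(G/B)$, and put
$K(G/B)_I=\bigoplus_{v\in C^I}\bz\bar f_v$.

\begin{theorem}\label{ordinary}
The ring $K(X)$ is the quotient of the subring
\[
\bigoplus_{I\subseteq\Delta}\fJ_I\otimes K(G/B)_I\ \subseteq\ A\otimes K(G/B)
\]
by its ideal generated by the $l$ elements
\[
\theta_V=\sum_\mu(\dim V_\mu)\,e^\mu\otimes\overline{e^\mu}-\dim V .
\]
Here $V$ runs over the fundamental representations of $G^{ss}$ and a basis of
$X^*(\tC)$, and $V_\mu$ is the weight space of weight $\mu$.
\end{theorem}

\begin{proof}
The elements $[V]-\dim V$ generate the augmentation ideal of $R(\tG)$. By
Merkurjev's theorem we must divide $K_\Gamma(X)$ by these elements, for each
of the two factors of $\Gamma$. In the coordinates $(ut,t)$, a representation
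$V$ of the second factor has class $1\otimes[V]$. By Theorem \ref{main},
dividing by these relations gives the displayed subring. A representation $V$
of the first factor has class $\sum_\mu(\dim V_\mu)e^\mu\otimes e^\mu$, which
gives the relation $\theta_V$.
\end{proof}

The proof of \cite[Theorem 3.1]{u2} lets the first factor act by
$[V]\otimes1$ instead. It concludes that $K(X)$ is free of rank $|W|$ over
$\cR=\bz\otimes_{R(\tG)}A$, embedded as the subring generated by
$\operatorname{Pic}(X)$.

\begin{proposition}\label{notpic}
If $G$ is not a torus, the subring of $K(X)$ generated by
$\operatorname{Pic}(X)$ is not isomorphic to $\cR$.
\end{proposition}

\begin{proof}
On a smooth connected variety of dimension $d$, multiplication by a class of
rank zero lowers the filtration by dimension of support. So the $(d+1)$-st
power of every nilpotent class is zero. By Merkurjev's theorem
$\cR=K(G\times^BY)$, where $B$ acts on $Y$ through $T$. The dimension of
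$G\times^BY$ is less than $n=\dim X$, so $y^n=0$ for every nilpotent
$y\in\cR$. But for a very ample line bundle $\mathcal L$ on $X$, the class
$h=1-[\mathcal L^{-1}]$ is nilpotent, and $h^n$ has Euler characteristic
$\deg_{\mathcal L}X\neq0$.
\end{proof}

\begin{example}
Let $G=PGL_2$ and $X=\wond=\bp^3$, with $W=\{1,s\}$. Then $A=\bz[q^{\pm1}]$
with $q=e^\omega$, and $\fJ_\Delta=(1-q^2)$. Also
$K(G/B)=\bz[\epsilon]/(\epsilon^2)$ with $\overline{e^{\omega}}=1+\epsilon$
and $\bar f_s=1-\epsilon$. The subring in Theorem \ref{ordinary} is
$A[y]/(y^2)$, where $y=(q-q^{-1})\epsilon$. The relation is
$\theta_V=y+q^{-1}(q-1)^2$. We recover $K(\bp^3)=\bz[q]/(q-1)^4$.

The multiplication table of \cite[Theorem 3.1]{u2} gives instead
$K(\bp^1)[\gamma_s]/(\gamma_s-\bar\lambda_\Delta)^2$, in the notation used
there. This ring is $\bz[x,y]/(x^2,y^2)$, in which every nilpotent has cube
zero, so it is not $K(\bp^3)$. The wonderful case
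\cite[Theorem 3.12]{u1} therefore needs the same correction.
\end{example}

\subsection{Relation with the wonderful compactification}\label{relation}

The canonical morphism $X\to\wond$ maps $Y$ to the corresponding toric chart
$\mathbb A^{|\Delta|}$ of $\wond$. The presentations in \cite[\S3.1]{u2} are
derived from the assertion that the following map is always bijective.

\begin{corollary}
Pull-back induces an injective ring homomorphism
\[
A\otimes_{R(\tT)}K_\Gamma(\wond)\longrightarrow K_\Gamma(X).
\]
It is surjective if and only if \eqref{S} holds.
\end{corollary}

\begin{proof}
Apply Theorem \ref{criterion} to $\wond$, and (K2) to the trivial action of
$\tC\times\tC$. This shows that $K_\Gamma(\wond)\subseteq R(\tT)\otimes R(\tT)$
is free over $R(\tT)\otimes R(\tG)$ on the $b_v$. Pull-back commutes with
$\res$, so it sends $b_v$ to $b_v$. These elements are independent over
$A\otimes R(\tG)$, and they span $K_\Gamma(X)$ exactly when \eqref{S} holds.
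\end{proof}

\section{Appendix: the Steinberg basis}

The identity $\mu=\mu_{vx}$ below is taken from the proof of
\cite[Proposition 1.9]{u1}. We give a shorter argument for it, and then finish
by counting ranks.

\begin{proof}[Proof of Lemma \ref{steinberg}]
Fix $I$. Put $W'=W_{\Delta\setminus I}$, and let $\Phi'$ be its root system.
Let $v\in C^I$ and $\mu\in W'\mu_v$. Choose $x\in W'$ of minimal length with
$\mu=x^{-1}\mu_v$.

We claim that for $\alpha\in\Delta$ the roots $\beta=v^{-1}\alpha$ and
$x^{-1}\beta$ have the same sign. This is clear if $\beta\notin\Phi'$. If
$\beta\in\Phi'$, then $\beta>0$, because $v$ preserves signs on $\Phi'$. Hence
$\langle\mu_v,\beta^\vee\rangle=\langle\omega_v,\alpha^\vee\rangle=0$, and
$s_\beta$ fixes $\mu_v$. By minimality $\ell(s_\beta x)>\ell(x)$, which means
that $x^{-1}\beta>0$.

The claim gives $\omega_{vx}=\omega_v$, so $\mu=\mu_{vx}$. Since
$\ell(vx)=\ell(v)+\ell(x)$, the element $f_v$ is $e^{\mu_v}$ plus a sum of
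terms $e^{\mu_w}$ with $\ell(w)>\ell(v)$. So the $f_v$ arise from Steinberg's
basis by a unitriangular matrix, and they form a basis.

Finally, $M=\bigoplus_{J\subseteq I}R(\tT)_J$ is contained in $R(\tT)^{W'}$.
Both have rank $|W/W'|$ over $R(\tG)$: the first because
$\bigcup_{J\subseteq I}C^J$ is the set of minimal coset representatives, the
second by Galois theory. So $R(\tT)^{W'}/M$ is a torsion submodule of the free
module $R(\tT)/M$, and is zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ab} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{bdp} E. Bifet, C. De Concini and C. Procesi, \emph{Cohomology of
regular embeddings}, Adv. Math. \textbf{82} (1990), 1--34.

\bibitem{br} M. Brion, \emph{The behaviour at infinity of the Bruhat
decomposition}, Comment. Math. Helv. \textbf{73} (1998), 137--174.

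\bibitem{bk} M. Brion and S. Kumar, \emph{Frobenius splitting methods in
geometry and representation theory}, Progr. Math. \textbf{231},
Birkh\"auser, 2005.

\bibitem{cg} N. Chriss and V. Ginzburg, \emph{Representation theory and
complex geometry}, Birkh\"auser, 1997.

\bibitem{f} W. Fulton, \emph{Introduction to toric varieties}, Ann. of Math.
Stud. \textbf{131}, Princeton University Press, 1993.

\bibitem{lp} P. Littelmann and C. Procesi, \emph{Equivariant cohomology of
wonderful compactifications}, in: Operator algebras, unitary representations,
enveloping algebras, and invariant theory, Progr. Math. \textbf{92},
Birkh\"auser, 1990, 219--262.

\bibitem{mer} A. S. Merkurjev, \emph{Comparison of the equivariant and the
ordinary $K$-theory of algebraic varieties}, St. Petersburg Math. J.
\textbf{9} (1998), 815--850.

\bibitem{st} R. Steinberg, \emph{On a theorem of Pittie}, Topology
\textbf{14} (1975), 173--177.

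\bibitem{str} E. Strickland, \emph{Equivariant cohomology of the wonderful
group compactification}, J. Algebra \textbf{306} (2006), 610--621.

\bibitem{tu} A. Tchoudjem and V. Uma, \emph{Equivariant $K$-theory of cellular
toroidal embeddings}, arXiv:2506.07867.

\bibitem{th} R. W. Thomason, \emph{Algebraic $K$-theory of group scheme
actions}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud.
\textbf{113}, Princeton University Press, 1987, 539--563.

\bibitem{u1} V. Uma, \emph{Equivariant $K$-theory of compactifications of
algebraic groups}, Transform. Groups \textbf{12} (2007), 371--406;
arXiv:math/0512187.

\bibitem{u2} V. Uma, \emph{Equivariant $K$-theory of regular
compactifications: further developments}, arXiv:1409.3467.

\bibitem{vv} G. Vezzosi and A. Vistoli, \emph{Higher algebraic $K$-theory for
actions of diagonalizable groups}, Invent. Math. \textbf{153} (2003), 1--44.

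\end{thebibliography}
\end{document}
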